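\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\tDiv}{\widetilde{\mathrm{Div}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathit{Ric}}

\begin{document}

\begin{center}
{\LARGE\bf The natural projectively invariant ordering\\[2mm]
prescription as a transposed bracket}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Bordemann's theorem, conjectured by Lecomte,
that differential operators between density bundles admit a natural
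projectively invariant ordering prescription for all non-resonant
weights. We pair the symbol with the Rankin--Cohen bracket of the
argument and a test density, and integrate by parts. Invariance takes
one induction and one cancellation, and the principal symbol is given by
Vandermonde's identity. No auxiliary bundle, Cartan connection or lift
of symbols is needed. We then deduce Bordemann's formula for the
prescription on the principal bundle of densities.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $M$ be a manifold of dimension $m\geq2$ and let $b,c$ be real
numbers. An ordering prescription assigns to each symbol a differential
operator from $b$-densities to $(b+c)$-densities with that principal
symbol. Every torsion-free connection $\nabla$ supplies one, by
contraction of the symbol with the iterated covariant derivative of the
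argument.

On $\real^m$, Lecomte and Ovsienko \cite{LO} found a prescription which
is equivariant under $\mathfrak{sl}(m+1,\real)$. Lecomte \cite{L1}
conjectured that it has a curved counterpart, natural in $\nabla$ and
depending only on the projective class of $\nabla$. Bouarroudj
\cite{Bou} treated the orders two and three. Bordemann
\cite[Th\'eor\`eme 7.1]{B} proved the conjecture, and more generally the
existence of such a prescription whenever $(m+1)c-m$ is not a
non-negative integer. He lifts the connection and the symbol to a
manifold of dimension $m+1$ and applies the standard ordering there.
This method is taken up in \cite{L2,F,H}. A shorter proof, due to
Mathonet and Radoux \cite{MR}, starts from the normal projective Cartan
connection and balances the failure of equivariance of the iterated
derivatives of the argument against that of the iterated divergences of
the symbol. Radoux \cite{R} expanded their formula on $M$. The
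construction of \v Cap and \v Silhan \cite{CS}, by tractor bundles and
curved Casimir operators, covers other geometries as well.

The aim of this article is to prove the whole of Bordemann's theorem
from the transformation rules for the covariant derivative and the Ricci
tensor alone.

The idea is to specify the operator $\rho(A)$ of a symbol $A$ of degree
$k$ through its bilinear form. For a $b$-density $\varphi$ and a test
density $\psi$ of weight $1-b-c$ we require
\[
 \int_M\psi\;\rho(A)\varphi
 =\mathrm{const}\cdot\int_M\langle A,[\varphi,\psi]_k\rangle ,
 \tag{$*$}
\]
where $[\varphi,\psi]_k$ is a density-valued symmetric $k$-form. On the
right the symbol is not differentiated, so it plays no part in the
question of invariance. All that is needed is an invariant bracket of two
densities, and the classical Rankin--Cohen formula in one variable,
with derivatives taken along geodesics, provides it.

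The bracket itself is not new. The recursion defining it, and its
invariance, belong to Zagier's theory of Rankin--Cohen algebras \cite{Z}.
Curved pairings with these coefficients were constructed for parabolic
geometries by Kroeske \cite[Chapter 4]{K}, using the Ricci-corrected
derivatives of \cite{CDS}. The corrected derivatives of a density also
occur in \cite{R}, and formula (\ref{variation}) below has a counterpart
in \cite{MR}. In dimension one the link between brackets and invariant
symbol calculus is well known \cite{CMZ,LO}. Fox \cite{F} derives
generalized brackets from lifted symbols, and integrates by parts to
find the adjoint of Bordemann's operators. The contribution here is to
take $(*)$ as the \emph{definition} of the prescription, a step I have
not found in these works. No result from them is assumed below.

Section 1 fixes the definitions and Section 2 gives the two
transformation rules. Section 3 proves the invariance of the bracket,
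and Section 4 completes the proof of existence (Theorem \ref{main}).
Bordemann's statement also contains a formula on the principal bundle of
densities. Section 5, which is not needed for existence, shows that our
prescription is given by that formula (Theorem \ref{lift}).

\subsubsection*{Notations}

Everything is smooth, and connections on $M$ are torsion-free. For
$w\in\real$ put $\bar w:=(m+1)w$. We write $\cF_w$ for the space of
$w$-densities, that is, of sections of $|\Lambda^mT^*M|^w$, and
\[
 \cR^j_w:=\Gamma^\infty(S^jT^*M\otimes|\Lambda^mT^*M|^w),\qquad
 \cS^j_w:=\Gamma^\infty(S^jTM\otimes|\Lambda^mT^*M|^w).
\]
We call $j$ the \emph{degree} and $w$ the \emph{weight}. An element
$\gamma\in\cR^j_w$ is viewed as the polynomial
$\gamma(v)=\gamma(v,\dots,v)$ in a tangent vector $v$. This makes
$\cR:=\bigoplus_{j,w}\cR^j_w$ a commutative bigraded algebra.

Complete contraction is written $\langle A,\gamma\rangle$. Partial
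contraction is defined by
$\langle\iota(\gamma)A,\eta\rangle=\langle A,\gamma\eta\rangle$, and
$(\Div A)^{u_2\dots u_k}:=\nabla_uA^{uu_2\dots u_k}$. The conventions of
\cite{B} differ by non-zero factors depending only on the degree, which
do not affect the theorems. Binomial coefficients may have any real
upper entry.

\section{Natural ordering prescriptions}

\begin{defi}
An \emph{ordering prescription} is a linear bijection $\rho$ from
$\bigoplus_k\cS^k_c$ to the space of differential operators
$\cF_b\to\cF_{b+c}$ such that, for $A\in\cS^k_c$ and in every chart,
\begin{equation}\label{symbol}
 \rho(A)\varphi=A^{u_1\dots u_k}\,\partial_{u_1}\cdots\partial_{u_k}\varphi
 +\text{terms of order $<k$ in $\varphi$}.
\end{equation}
\end{defi}

A linear map satisfying (\ref{symbol}) is automatically bijective, by
induction on the order.

\begin{defi}
Suppose that an ordering prescription $\rho[\nabla]$ is given for every
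$m$-manifold with connection $\nabla$. The family is \emph{natural} if,
in each degree, the coefficients of $\rho[\nabla](A)$ are smooth
functions of finite jets of $\nabla$ and $A$, and
\[
 \Phi^*\big(\rho[\nabla](A)\varphi\big)
 =\rho[\Phi^*\nabla](\Phi^*A)\,\Phi^*\varphi
\]
for every local diffeomorphism $\Phi$.
\end{defi}

\section{Projectively equivalent connections}

\begin{defi}
Two connections are \emph{projectively equivalent} if
\begin{equation}\label{proj}
 \nabla'_XY=\nabla_XY+\alpha(X)Y+\alpha(Y)X
\end{equation}
for some $1$-form $\alpha$. A family $\rho$ is \emph{projectively
invariant} if $\rho[\nabla']=\rho[\nabla]$ for all such pairs.
\end{defi}

A connection determines a derivation $D$ of $\cR$ and an element
$r\in\cR^2_0$ by
\[
 (D\gamma)(v):=(\nabla_v\gamma)(v),\qquad
 r(v):=\frac{\Ric(v,v)}{m-1}=\frac{\tr\big(X\mapsto R(X,v)v\big)}{m-1}.
\]
Let $H$ be the derivation which multiplies elements of degree $j$ and
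weight $w$ by $\bar w+2j$.

\begin{lemma}\label{rules}
Under the change (\ref{proj}),
\begin{equation}\label{gauge}
 D'=D-\alpha H,\qquad r'=r-D\alpha+\alpha^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $S_vX:=\alpha(v)X+\alpha(X)v=S_Xv$. Then
\[
 S_vv=2\alpha(v)v,\qquad \tr S_v=(m+1)\alpha(v),\qquad
 \tr S_v^2=(m+3)\alpha(v)^2 .
\]
For $\gamma\in\cR^j_w$, the difference $(D'\gamma-D\gamma)(v)$ equals
$-w(\tr S_v)\gamma(v)-j\gamma(S_vv,v,\dots,v)$, which gives the first
rule. Next,
\[
 R'(X,v)v-R(X,v)v=(\nabla_XS)_vv-(\nabla_vS)_vX+2\alpha(v)S_vX-S_v^2X .
\]
The trace in $X$ is the value at $v$ of
$2D\alpha-(m+1)D\alpha+2(m+1)\alpha^2-(m+3)\alpha^2
=(m-1)(\alpha^2-D\alpha)$.
\end{proof}

\section{A projectively invariant bracket of densities}

This section is purely algebraic. It applies to any commutative real
algebra graded by degree and weight, with a derivation $D$ which raises
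the degree by one and preserves the weight, and an element $r$ of degree
$2$ and weight $0$.

For $\varphi$ of degree $0$ and weight $b$, put $\varphi_0:=\varphi$,
$\varphi_j:=0$ for $j<0$, and
\begin{equation}\label{rec}
 \varphi_{j+1}:=D\varphi_j-\lambda_j\,r\,\varphi_{j-1},\qquad
 \lambda_j:=j(\bar b+j-1)\qquad(j\geq0).
\end{equation}
For $\psi$ of degree $0$ and weight $b'$, define $\psi_j$ in the same
way, with $b'$ in place of $b$.

\begin{defi}
With $p:=\bar b+k-1$ and $q:=\bar b'+k-1$, the \emph{$k$-th bracket} is
\begin{equation}\label{bracket}
 [\varphi,\psi]_k:=\sum_{i+j=k}(-1)^j\binom pj\binom qi\,\varphi_i\,\psi_j .
\end{equation}
It has degree $k$ and weight $b+b'$.
\end{defi}

\begin{prop}\label{inv}
For every $\alpha$ of degree $1$ and weight $0$, the pair $(D',r')$ in
(\ref{gauge}) defines the same brackets as $(D,r)$.
\end{prop}

\begin{proof}
Form $\varphi_j$ and $\psi_j$ from the derivation $D_t:=D-t\alpha H$ and
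the element $r_t:=r-tD\alpha+t^2\alpha^2$. They are polynomials in $t$,
and we denote $d/dt$ by a dot. Since $H\alpha=2\alpha$, we have
$\dot D_t=-\alpha H$ and $\dot r_t=-D_t\alpha$. We claim that
\begin{equation}\label{variation}
 \dot\varphi_j=-\lambda_j\,\alpha\,\varphi_{j-1}.
\end{equation}
This is clear for $j\leq0$. Differentiating (\ref{rec}) gives, by
induction,
\begin{align*}
 \dot\varphi_{j+1}
 &=-(\bar b+2j)\alpha\varphi_j-\lambda_jD_t(\alpha\varphi_{j-1})
   +\lambda_j(D_t\alpha)\varphi_{j-1}
   +\lambda_j\lambda_{j-1}r_t\alpha\varphi_{j-2}\\
 &=-(\bar b+2j)\alpha\varphi_j
   -\lambda_j\alpha\,(D_t\varphi_{j-1}-\lambda_{j-1}r_t\varphi_{j-2})\\
 &=-(\bar b+2j+\lambda_j)\,\alpha\varphi_j
  \;=\;-\lambda_{j+1}\,\alpha\varphi_j .
\end{align*}
The same argument applies to $\psi$.

Now let $i+j=k-1$, so that $\bar b+i=p-j$ and $\bar b'+j=q-i$. By
(\ref{variation}), the coefficient of
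$(-1)^{j+1}\alpha\varphi_i\psi_j$ in the derivative of (\ref{bracket}) is
\[
 \binom pj\binom q{i+1}(i+1)(p-j)-\binom p{j+1}\binom qi(j+1)(q-i).
\]
Both terms equal $\binom pj\binom qi(p-j)(q-i)$. So the bracket does not
depend on $t$.
\end{proof}

\section{Existence of a natural projectively invariant ordering
prescription}

From now on $b':=1-b-c$, so that $\langle A,[\varphi,\psi]_k\rangle$ is a
$1$-density for $A\in\cS^k_c$. Put
\[
 n:=p+q=2k+m-1-\bar c .
\]

\begin{theorem}\label{main}
Let $m\geq2$, and let $b,c\in\real$ with
\begin{equation}\label{nonres}
 c\notin\Big\{\frac{m+j}{m+1}\ \Big|\ j=1,2,3,\dots\Big\}.
\end{equation}
\begin{enumerate}
\item There is a natural projectively invariant ordering prescription
$\rho$ for differential operators $\cF_b\to\cF_{b+c}$. For
$A\in\cS^k_c$ and $\varphi\in\cF_b$ it is determined by
\begin{equation}\label{def}
 \binom nk\int_M\psi\;\rho[\nabla](A)\varphi
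 =\int_M\langle A,[\varphi,\psi]_k\rangle
\end{equation}
for all compactly supported $\psi\in\cF_{b'}$.
\item In particular Lecomte's conjecture, which is the case $c=0$, holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The factors $n,n-1,\dots,n-k+1$ are the numbers $m+j-\bar c$ with
$k\leq j\leq2k-1$. Hence $\binom nk\neq0$ by (\ref{nonres}).

In a chart, (\ref{rec}) shows that for $i+j=k$
\[
 \langle A,\varphi_i\psi_j\rangle
 =A^{u_1\dots u_k}\,(\partial_{u_1}\cdots\partial_{u_i}\varphi)\,
  (\partial_{u_{i+1}}\cdots\partial_{u_k}\psi)+\cdots ,
\]
where each omitted term has fewer than $k$ derivatives in total on
$\varphi$ and $\psi$. The coefficients are linear in $A$, and are
universal polynomials in the Christoffel symbols and their derivatives.
Take $\psi$ supported in the chart and remove all derivatives from $\psi$
by integration by parts. The right side of (\ref{def}) becomes
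$\int\psi\,P\varphi$, for a differential operator $P$ of order at most
$k$. The sign $(-1)^j$ so produced cancels the one in (\ref{bracket}).
By Vandermonde's identity, the part of $P$ of order $k$ is therefore
\[
 \sum_{i+j=k}\binom pj\binom qi\;
 A^{u_1\dots u_k}\partial_{u_1}\cdots\partial_{u_k}
 =\binom nk A^{u_1\dots u_k}\partial_{u_1}\cdots\partial_{u_k}.
\]

A density is determined by its integrals against test densities. So the
operators $\binom nk^{-1}P$ agree on overlaps of charts, and a partition
of unity shows that they define the unique operator $\rho[\nabla](A)$
satisfying (\ref{def}). It is linear in $A$ and satisfies (\ref{symbol}),
so $\rho[\nabla]$ is an ordering prescription.

In every chart of every manifold, $\rho[\nabla](A)\varphi$ is given by
one and the same polynomial in the jets of $\nabla$, $A$ and $\varphi$.
Thus $\rho$ is natural. Finally, by Lemma \ref{rules} and Proposition
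\ref{inv}, the right side of (\ref{def}) depends only on the projective
class of $\nabla$. Hence so does $\rho[\nabla]$.
\end{proof}

When the symmetric part of the Ricci tensor vanishes, we recover the
formula of \cite{LO} and \cite[Corollaire 7.2]{B}.

\begin{cor}
Assume (\ref{nonres}) and $r=0$. Then, for $A\in\cS^k_c$,
\[
 \rho[\nabla](A)\varphi=\sum_{l=0}^k\binom kl
 \frac{p(p-1)\cdots(p-l+1)}{n(n-1)\cdots(n-l+1)}\,
 \langle\Div^lA,D^{k-l}\varphi\rangle .
\]
\end{cor}

\begin{proof}
Here $\varphi_i=D^i\varphi$ and $\psi_j=D^j\psi$. The transpose of $D$ is
$-\Div$, so
\[
 \binom nk\rho[\nabla](A)\varphi=\sum_j\binom pj\binom q{k-j}
 \Div^j\big(\iota(D^{k-j}\varphi)A\big).
\]
By the Leibniz rule, the coefficient of
$\langle\Div^lA,D^{k-l}\varphi\rangle$ on the right is
$\sum_j\binom pj\binom q{k-j}\binom jl=\binom pl\binom{n-l}{k-l}$.
Divide by $\binom nk=\binom nl\binom{n-l}{k-l}\big/\binom kl$.
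\end{proof}

\section{The formula on the principal bundle of densities}

We first define the objects which occur in Bordemann's formula. Fix
$a\neq0$, and let $\tilde M$ be the bundle of positive $a$-densities. We
identify $\varphi\in\cF_w$ with the function $y\mapsto\varphi(x)/y^{w/a}$
on $\tilde M$, where $y$ lies over $x$. Let $U$ be $\bar a$ times the
Euler field, and let $X^h$ be the horizontal lift of a vector field $X$
with respect to $\nabla$. Then
\[
 U\varphi=-\bar w\varphi,\qquad X^h\varphi=\nabla_X\varphi .
\]
In this notation the lifted connection of \cite[Th\'eor\`eme 5.1]{B} is
\begin{equation}\label{conn}
\begin{gathered}
 \tilde\nabla_{X^h}Y^h=(\nabla_XY)^h
   +\Big(\frac{\tr R(X,Y)}{2(m+1)}-r(X,Y)\Big)U,\\
 \tilde\nabla_{X^h}U=\tilde\nabla_UX^h=X^h,\qquad\tilde\nabla_UU=U .
\end{gathered}
\end{equation}
We take (\ref{conn}) as its definition, and write $\tilde D$ and $\tDiv$
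for its symmetric derivative and its divergence.

A tensor field $T$ on $\tilde M$ has \emph{weight} $w$ if
$L_UT=-\bar wT$. Equivalently, its components in the frames
$(X_1^h,\dots,X_m^h,U)$ are $w$-densities. By (\ref{conn}),
$\tilde\nabla$ preserves weights. Define the $1$-form $\theta$ by
$\theta(U)=1$ and $\theta(X^h)=0$, and regard $\cR$ as pulled back to
$\tilde M$. The symmetric forms on $\tilde M$ of the various weights then
make up the polynomial algebra $\cR[\theta]$, where $\theta$ has degree
$1$ and weight $0$.

\begin{lemma}\label{up}
\begin{enumerate}
\item We have $\tilde D\gamma=D\gamma-\theta H\gamma$ for $\gamma\in\cR$,
and $\tilde D\theta=r-\theta^2$.
\item Let $T$ be a symmetric $k$-vector field of weight $c$ on
$\tilde M$. Let $\zeta\in\cR[\theta]$ have degree $k-1$, weight $1-c$ and
compactly supported coefficients. Then
\[
 \int_M\langle T,\tilde D\zeta\rangle=-\int_M\langle\tDiv\,T,\zeta\rangle .
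\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $V=X^h+sU$ with $s$ constant, (\ref{conn}) gives
\[
 \tilde\nabla_VV=(\nabla_XX+2sX)^h+\big(s^2-r(X)\big)U .
\]
Both formulas follow on inserting this into
$(\tilde D\eta)(V)=V(\eta(V))-j\,\eta(\tilde\nabla_VV,V,\dots,V)$, which
holds for every symmetric $j$-form $\eta$.

2. The sum of the two integrands is the divergence of the vector field
$\iota(\zeta)T$. This field has weight $1$, so it equals $Y^h+fU$ with
compactly supported $Y\in\cS^1_1$ and $f\in\cF_1$. By (\ref{conn}),
$\tDiv(fU)=Uf+(m+1)f=0$ and $\tDiv\,Y^h=\Div\,Y$. In a chart the latter
is $\partial_uY^u$, so its integral vanishes.
\end{proof}

\begin{theorem}\label{lift}
Assume (\ref{nonres}). Each $A\in\cS^k_c$ is the projection of a unique
symmetric $k$-vector field $\tilde A$ of weight $c$ on $\tilde M$ with
$\tDiv\,\tilde A=0$. The prescription of Theorem \ref{main} satisfies
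\[
 \rho[\nabla](A)\varphi=\langle\tilde A,\tilde D^k\varphi\rangle .
\]
Thus it is Bordemann's prescription $\rho_L$, the standard ordering of
$\tilde A$ with respect to $\tilde\nabla$. In particular $\rho_L$ is
natural, projectively invariant and independent of $a$.
\end{theorem}

\begin{proof}
A symmetric $k$-vector field $T$ of weight $c$ amounts to a family
$A_l\in\cS^{k-l}_c$, $0\leq l\leq k$, through
$\langle T,\theta^l\gamma\rangle=\langle A_l,\gamma\rangle$ for
$\gamma\in\cR$ of degree $k-l$. Its projection is $A_0$. For
$\gamma\in\cR^{k-1-l}_{1-c}$, part 1 of Lemma \ref{up} gives
\[
 \tilde D(\theta^l\gamma)
 =\theta^lD\gamma+l\,\theta^{l-1}r\gamma-(n-l)\,\theta^{l+1}\gamma .
\]
So, by part 2, the condition $\tDiv\,T=0$ is equivalent to
\[
 (n-l)A_{l+1}=-\Div A_l+l\,\iota(r)A_{l-1}\qquad(0\leq l\leq k-1),
\]
where $A_{-1}:=0$. The numbers $n-l$ are non-zero, so there is exactly
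one solution $\tilde A$ with $A_0=A$.

Now apply Proposition \ref{inv} to the algebra $\cR[\theta]$, the pair
$(\tilde D,0)$ and $\alpha=-\theta$. The transformed pair is
$(\tilde D+\theta H,\ \tilde D\theta+\theta^2)$, and by Lemma \ref{up} it
restricts to $(D,r)$ on $\cR$. Hence
\[
 [\varphi,\psi]_k=\sum_{i+j=k}(-1)^j\binom pj\binom qi\,
 (\tilde D^i\varphi)(\tilde D^j\psi).
\]
Pair this with $\tilde A$ and integrate, with $\psi\in\cF_{b'}$ compactly
supported. Since $\tDiv\,\tilde A=0$, part 2 of Lemma \ref{up} allows us
to move each $\tilde D$ from $\psi$ to $\varphi$ at the cost of a sign.
Vandermonde's identity then gives
\[
 \int_M\langle A,[\varphi,\psi]_k\rangle
 =\int_M\langle\tilde A,[\varphi,\psi]_k\rangle
 =\binom nk\int_M\psi\,\langle\tilde A,\tilde D^k\varphi\rangle .
\]
Comparison with (\ref{def}), in which $a$ does not occur, finishes the
proof.
\end{proof}

\section*{Open problems}
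\addcontentsline{toc}{section}{Open problems}

Two questions about the method remain.
\begin{enumerate}
\item For operators between general tensor bundles, existence is known
outside a set of critical weights \cite{H,CS}. Can these prescriptions
also be obtained by transposing brackets given by a simple recursion?
\item Is there an equally short construction in conformal geometry which
covers all symbols, including those that are not trace-free?
\end{enumerate}

\end{document}
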